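\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Mx}{M_{*}}
\newcommand{\BWTx}{\mathit{BWT}_{*}}
\newcommand{\rank}{\textsf{rank}}
\newcommand{\sel}{\textsf{select}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{The Complexity of Inverting and Searching\\ Context Adaptive Burrows-Wheeler Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Burrows-Wheeler Transform (BWT) owes its role in text indexing to three properties: it is invertible in linear time, its output is compressible, and it can be searched in time proportional to the pattern length. Giancarlo, Manzini, Restivo, Rosone and Sciortino studied the \emph{context adaptive BWTs}, in which every context has its own alphabet ordering. They obtained linear time inversion and search for the subclass of local orderings, gave quadratic algorithms for the whole class, and left open whether these can be made linear. In this paper we answer both questions. For inversion the answer is positive: every context adaptive BWT of length $n$ can be inverted in $\Oh(n)$ time. For search there is a threshold. Over a constant alphabet, a pattern of length $p$ can be searched in $\Oh(\tau p)$ time using $\Oh((n/\tau)\log\tau)$ bits in addition to the transformed string, for any $2\le\tau\le n$. Thus $\varepsilon n$ bits suffice for linear time, and $o(n)$ bits suffice if we accept any unbounded slowdown. We prove that some unbounded slowdown is necessary: no deterministic algorithm that accesses the orderings through queries achieves $\Oh(p)$ time with $o(n)$ additional bits. Our lower bound also shows that the known quadratic search algorithm is optimal among those using $\Oh(n^{1-\varepsilon})$ additional bits.
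\end{abstract}

\section{Introduction}

The Burrows-Wheeler Transform (BWT) was proposed in 1994 as a preprocessing step for data compression~\cite{BW}, and a few years later it became the basis of compressed text indexing~\cite{FM}. Its usefulness rests on three properties: \textbf{1}) linear time computation and inversion, \textbf{2}) compressibility of the output up to the high order entropy of the input, \textbf{3}) pattern search on the output in time linear in the pattern length. Property~\textbf{3} requires only $o(n)$ bits on top of the transformed string, where $n$ is the input length.

How much of this depends on sorting the rotations lexicographically? To study this question, Giancarlo, Manzini, Restivo, Rosone and Sciortino~\cite{GMRRS} (see also~\cite{CPM}) considered the \emph{context adaptive BWTs}. Here two rotations are compared using an alphabet ordering that depends arbitrarily on their longest common prefix. All these transformations can be computed from the suffix tree and have property~\textbf{2}~\cite{FGMS}. The main result of~\cite{GMRRS} is that properties \textbf{1}--\textbf{3} hold for \emph{local orderings}, which depend only on a constant number of final symbols of the common prefix. For the whole class, over an alphabet of size $\sigma$, the algorithms in~\cite{GMRRS} take $\Oh(\sigma n^2)$ time for inversion and $\Oh(\sigma p^2)$ time for searching a pattern of length $p$. The existence of linear time algorithms is left open there, and to our knowledge these bounds have not been improved.

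In this paper we determine which of the two linear bounds survive when the locality hypothesis is removed. In Section~\ref{sec:inv} we show that \emph{every} context adaptive BWT can be inverted in optimal $\Oh(n)$ time, under the same assumption on the alphabet as in~\cite{GMRRS} (Theorem~\ref{th:inv}).

For pattern search we must take into account the number of bits stored in addition to the transformed string, since with $\Oh(n\log\sigma)$ bits one could simply store an ordinary BWT. In Section~\ref{sec:search} we show that, for any $2\le\tau\le n$, every context adaptive BWT can be searched in $\Oh(\sigma\tau p)$ worst case time with $\Oh(\sigma(n/\tau)\log(\sigma\tau))$ additional bits (Theorem~\ref{th:search}). The time bound has no term depending on $n$.

In Section~\ref{sec:lb} we prove a lower bound that is polynomially related to this upper bound. Already over four symbols, a deterministic algorithm with at most $\kappa n/q^2$ additional bits must inspect $\Omega(pq)$ orderings, for an absolute constant $\kappa>0$ and a wide range of $p$ and $q$ (Theorem~\ref{th:lb}). This holds even if it can read the whole transformed string for free. As a consequence, for constant alphabets of size at least four,
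\begin{quote}
\emph{the context adaptive BWTs can be searched in $\Oh(f(n)\,p)$ time with $o(n)$ additional bits if and only if the nondecreasing function $f$ is unbounded.}
\end{quote}
So property~\textbf{1} extends to the whole class, while property~\textbf{3} fails, but only by a factor that can be made to grow arbitrarily slowly. A second consequence is that the $\Oh(p^2)$ search time of~\cite{GMRRS} cannot be improved using $\Oh(n^{1-\varepsilon})$ additional bits.

\section{Notation and background}\label{sec:prel}

Let $s$ be a primitive string of length $n\ge2$ over an ordered integer alphabet $\Sigma$ of size $\sigma\le n$. As in~\cite{GMRRS}, we use a RAM with word size $w=\Omega(\log n)$ and assume $\sigma=w^{\Oh(1)}$. We write $x[i,j]$ for $x[i]\cdots x[j]$, which is the empty string $\epsilon$ when $j=i-1$. We set $[q]=\{1,\ldots,q\}$. Logarithms are in base two.

A context adaptive BWT is specified by an ordering $\pi_y$ of $\Sigma$ for each string $y$. The rows of the matrix $\Mx(s)$ are the $n$ cyclic rotations of $s$. Two rows with longest common prefix $y$ are ordered by comparing, according to $\pi_y$, the symbols that follow $y$. The output is the last column $L=\BWTx(s)$, together with the index $I$ of the row equal to $s$. If every $\pi_y$ is either a fixed ordering or its reversal, the transformation is said to be based on a \emph{$\pm$ ordering}.

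Our algorithms access the orderings through \emph{queries}. A query names a string $y$ and gives access to an array containing the rank of each symbol in $\pi_y$. As is implicit in~\cite{GMRRS}, we charge constant time for a query. During a search, $y$ is a substring of the pattern, named by its endpoints. During inversion, $y$ is named by its length and a linked list of its symbols.

We read the rows cyclically, so that they have prefixes of every length, and we call these prefixes \emph{factors}. For a string $y$, let $\ell_y$ be the number of rows prefixed by $y$, that is, the number of occurrences of $y$ in the circular string $s$. If $y$ is a factor, these rows form a range $R[y]$, described by its first row $b_y$ and its size $\ell_y$. To \emph{search} a pattern $x$ means to compute $R[x]$, or to report that $x$ is not a factor. We also define the vector $V(y)=(\ell_{yc})_{c\in\Sigma}$, whose entries sum to $\ell_y$.

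It will be useful to consider the rows in lexicographic order as well. For any string $y$, let $g_y$ be one plus the number of rows whose prefix of length $|y|$ is lexicographically smaller than $y$. We call $[g_y,g_y+\ell_y)$ the \emph{lexicographic range} of $y$. We have
\begin{equation}\label{eq:child}
g_{yc}=g_y+\sum_{c'<c}\ell_{yc'},\qquad\qquad
b_{yc}=b_y+\sum_{c'<_{\pi_y}c}\ell_{yc'},
\end{equation}
where the second equality applies when $yc$ is a factor.

A factor $y$ is \emph{left special} if $ay$ is a factor for at least two symbols $a$, and \emph{right special} if $yc$ is a factor for at least two symbols $c$. The empty string is both. The following facts are standard; see~\cite{Cas} for the counting argument.

\begin{lemma}\label{lem:basic}
The following properties hold.
\begin{enumerate}
\item[(a)] For any factor $y$, $\ell_{ay}$ is the number of occurrences of $a$ in $L[R[y]]$.
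\item[(b)] If $ay$ is a factor and $y$ is not left special, then $V(ay)=V(y)$.
\item[(c)] Prefixes of left special factors are left special, and suffixes of right special factors are right special.
\item[(d)] There are fewer than $n$ left special factors, fewer than $n$ right special factors, and fewer than $3n$ factors $ayc$ with $a,c\in\Sigma$ and $y$ right special.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotation by one position to the right maps the rows prefixed by $y$ and ending with $a$ bijectively to the rows prefixed by $ay$. This gives (a) and (b), and (c) is immediate. For (d), let $F_k$ be the number of factors of length $k$, so that $F_0=1$ and $F_k=n$ for $k\ge n$. The number of left special factors of length $k$ is at most $F_{k+1}-F_k$, and the same holds for the right special ones. These differences sum to $n-1$. If $t(y)\ge1$ is the number of pairs $(a,c)$ such that $ayc$ is a factor, then, summing over all factors, $\sum_y(t(y)-1)=\sum_k(F_{k+2}-F_k)<2n$. Hence the sum of $t(y)$ over the right special factors is less than $3n$.
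\end{proof}

When searching, we assume as in~\cite{GMRRS} that $L$ supports constant time \rank\ queries, which for our alphabets costs $o(n)$ bits~\cite{BN}. The count in Lemma~\ref{lem:basic}(a) then takes constant time. We also use the following known data structures (see~\cite{Nav}).
\begin{itemize}
\item A bitvector of length $m$ can be stored in $\Oh(m)$ bits with constant time \rank\ and \sel.
\item The balanced parentheses sequence of an ordered tree with $m$ nodes can be stored in $\Oh(m)$ bits, with constant time parent, depth, level ancestor and lowest common ancestor (LCA) operations, and constant time conversion between a node's preorder number and its parentheses~\cite{NS}.
\item For $2\le\tau\le n$, the Elias-Fano encoding stores a nondecreasing sequence of $\Oh(n/\tau)$ integers in $[0,n+1]$ using $\Oh((n/\tau)\log\tau)$ bits. It returns any element in constant time, and the index of the last element not exceeding a given value in $\Oh(\log\tau)$ time.
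\end{itemize}

\subsection{Known results and related techniques}

Transformations induced by a reordered suffix tree first appeared in~\cite{FGMS}, and the invertibility of all context adaptive BWTs was proven in~\cite{CPM,GMRRS}. Linear time inversion was known for the local orderings and for the Alternating BWT~\cite{ABWT}. For $\pm$ orderings, the bounds in~\cite[Sect.~3.4]{GMRRS} are $\Oh(n^2)$ for inversion and $\Oh(p^2)$ for search. When $\pi_y$ depends only on $|y|\bmod k$, a cubic inversion algorithm was given in~\cite{ABWT}, and no subquadratic one was known even for $k=2$~\cite[Sect.~3.3]{GMRRS}. The bounded context transform, which is outside this class, is invertible in linear time~\cite{NZC}.

Our algorithms build on the observation in~\cite[Sect.~3.1]{GMRRS} that Lemma~\ref{lem:basic}(a) and equation~\eqref{eq:child} give a recurrence for the ranges. Enumerating the right special factors by left extensions is a technique developed for the ordinary BWT by Beller et al.~\cite{BGOS} and Belazzougui~\cite{Bel}. In that setting, the position of an extended range is given by a \rank\ query. This is not true here, and recovering that position is the new step in our inversion algorithm.

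Lower bounds for indices stored next to a read-only text are proven in~\cite{DL,GM}, and the redundancy of the ordinary BWT is studied in~\cite{SW}. These results do not concern alphabet orderings. The last step of our lower bound is an encoding argument in the style of~\cite{Yao,DL,GM}.

\section{Inverting Context Adaptive BWTs in linear time}\label{sec:inv}

We compute the whole LF-map, which sends each row to its rotation by one position to the right. The idea is to refine an approximation of this map, one prefix length at a time, working only on the ranges that split.

\begin{lemma}\label{lem:list}
After an $\Oh(n)$ time preprocessing, we can list the distinct symbols in any range of $L$, each with its first position and its number of occurrences in the range, in constant time per listed symbol.
\end{lemma}

\begin{proof}
The range listing algorithm of Muthukrishnan~\cite{Mut}, with a linear time range minimum structure, reports the first occurrence of each distinct symbol within these bounds. Applied to the reversal of $L$, it reports the last occurrences. We pair the two lists using an array indexed by $\Sigma$. The counts are obtained by storing, for each $i$, the number of occurrences of $L[i]$ in $L[1,i]$.
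\end{proof}

\begin{theorem}\label{th:inv}
For every context adaptive BWT, given $L=\BWTx(s)$ and $I$, the string $s$ can be recovered in $\Oh(n)$ time and $\Oh(n)$ words of space, with fewer than $n$ queries to the orderings.
\end{theorem}

\begin{proof}
For a factor $ay$, let $\first(a,y)$ be the first position in $R[y]$ at which $L$ contains $a$. The \emph{record} of a right special factor $y$ consists of its length, a linked list spelling $y$, and the nonempty ranges $R[yc]$ with their symbols $c$. We use an array $B[1,n]$ and proceed in rounds $k=0,\ldots,n-1$. At the beginning of round $k$ the following invariant holds:
\begin{enumerate}
\item[(i)] we have the records of all right special factors of length $k$;
\item[(ii)] $B[\first(a,y)]=b_{ay}$ for every factor $ay$ with $|y|=k$.
\end{enumerate}
For $k=0$ we establish it with a scan of $L$ and a query to $\pi_\epsilon$.

In round $k$, we process the record of each right special $y$ of length $k$ as follows. Applying Lemma~\ref{lem:list} to the ranges $R[yc]$, we obtain $\ell_{ayc}$ and $\first(a,yc)$ for all factors $ayc$. We group these values by $a$, using an array of $\sigma$ lists whose nonempty entries are cleared after use. For each symbol $a$ that was found:
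\begin{enumerate}
\item We compute $\first(a,y)=\min_c\first(a,yc)$ and read $b_{ay}$ from $B$.
\item If there is a single $c$ such that $ayc$ is a factor, then $b_{ayc}=b_{ay}$. Otherwise $ay$ is right special. In this case we query $\pi_{ay}$, sort these symbols $c$ accordingly, compute the values $b_{ayc}$ by~\eqref{eq:child}, and create the record of $ay$. Its list is a new cell containing $a$ and pointing to the list of $y$.
\item For each such $c$, we set $B[\first(a,yc)]=b_{ayc}$.
\end{enumerate}
These steps access only positions $i\in R[y]$ with $L[i]=a$, so different pairs $(a,y)$ in the same round do not interfere. They establish (ii) for all extensions $yc$ of a right special $y$. If $y$ is not right special and $yc$ is its only extension, then $R[yc]=R[y]$ and $R[ayc]=R[ay]$ for each factor $ay$. Thus (ii) holds for $yc$ with no update. Finally, by Lemma~\ref{lem:basic}(c), step~2 creates the record of every right special factor of length $k+1$, so (i) is preserved too.

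Each factor of length $n$ prefixes exactly one row. Hence, after the last round, (ii) states that $B$ is the LF-map, and $L[I],L[B[I]],L[B[B[I]]],\ldots$ spells $s$ from right to left.

We make one query per right special factor. Apart from sorting, we spend constant time per round and per factor $ayc$ with $y$ right special, which is $\Oh(n)$ by Lemma~\ref{lem:basic}(d). To sort $d$ distinct ranks from $[\sigma]$ in $\Oh(d)$ time, we keep a complete $w$-ary tree over $[\sigma]$ in which each node stores a one-word bitmap of its nonempty children. Since $\sigma=w^{\Oh(1)}$, the tree has constant height. Insertion and extraction of the minimum then take constant time, using the constant time most significant bit operation of~\cite{FW}. The tree is initialized once and is empty again after each sort.
\end{proof}

The assumption $\sigma=w^{\Oh(1)}$ is used only for sorting. For larger alphabets, comparison sorting gives $\Oh(n\log\sigma)$ time, which is also the bound stated in~\cite{GMRRS} for computing the transformation.

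\begin{example}
We use the running example of~\cite{GMRRS}. Let $s=aabaaabac$, $\pi_\epsilon=\pi_{aa}=(b,a,c)$, $\pi_a=(c,a,b)$, $\pi_{aaba}=(a,c,b)$, and $\pi_y=(a,b,c)$ otherwise. Then $L=aabcabaaa$ and $I=4$. The array $B$ evolves as follows.
\[
\begin{array}{l|ccccccccc}
L & a&a&b&c&a&b&a&a&a\\ \hline
\text{initially} & 3&\cdot&1&9&\cdot&\cdot&\cdot&\cdot&\cdot\\
\text{after processing }\epsilon & 7&\cdot&1&9&4&\cdot&\cdot&\cdot&3\\
\text{after processing }a & 7&\cdot&2&9&6&1&4&\cdot&3\\
\text{after processing }aa,\ ba & 7&8&2&9&6&1&4&\cdot&3\\
\text{after processing }aba & 7&8&2&9&6&1&4&5&3
\end{array}
\]
The last record, that of $aaba$, changes nothing. Starting from $I$ we visit rows $4,9,3,2,8,5,6,1,7$ and read $cabaaabaa$, the reversal of $s$.
\end{example}

\section{Searching Context Adaptive BWTs}\label{sec:search}

Fix an integer $\tau$ with $2\le\tau\le n$, and let $S=\sigma(n/\tau)\log(\sigma\tau)$. The algorithm in~\cite{GMRRS} computes the ranges of all $\Theta(p^2)$ substrings of the pattern. We store information about $\Oh(n/\tau)$ special factors in $\Oh(S)$ bits, and show that it then suffices to consider $\Oh(\tau p)$ substrings. Since $\tau$ may be a constant, we cannot afford a pointer for each stored factor. Instead, we address these factors through their lexicographic ranges.

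\subsection{Storing a set of ranges}

We first need to translate between two orderings of the same tree. The proof uses the standard technique of tree covering. For related and more general results, see~\cite{CJKS,KO}.

\begin{lemma}\label{lem:pre}
Consider a rooted tree with $m$ nodes, each having at most $\sigma$ children, and two ways of ordering the children of each node. With $\Oh(\sigma m\log\sigma)$ bits, we can convert in constant time a node's number in the first preorder to its number in the second.
\end{lemma}

\begin{proof}
Assume $m\ge4$ and let $1\le t\le m$. Proceeding bottom up, mark a node if its subtree has more than $t$ nodes after discarding the subtrees of the nodes already marked. Then mark the root and close the marked set under LCA. This marks $\Oh(m/t)$ nodes. Call \emph{pieces} the marked nodes and the components left by their removal. There are $\Oh(\sigma m/t)$ pieces, each of size at most $t$. By LCA closure, at most one marked node has its parent in a given component. Therefore each piece occupies at most two intervals in either preorder.

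We form \emph{large} pieces with $t_1=\lceil\log m\rceil$ and \emph{small} pieces with $t_2=\lceil\log\log m\rceil$. In the second construction we add the marks of the first before taking the closure, so that each small piece lies in a large one. Two bitvectors mark the beginnings of the intervals of the large and small pieces in the first preorder.

With each interval of a large piece we store, in $\Oh(t_1)$ bits, the intervals occupied by that piece in the second preorder. With each interval of a small piece we store, in $\Oh(t_2)$ bits, its offset within the piece and the intervals occupied by the piece in the second preorder restricted to the enclosing large piece. We also store the permutation relating the two orders of the small piece. If $\sigma\ge t_2$, we write this permutation explicitly in $\Oh(t_2\log\sigma)$ bits. Otherwise we write, in as many bits, the shape of the piece and its orderings of children. This description indexes a shared table of permutations of size $2^{\Oh(t_2\log t_2)}=\Oh(m)$ bits.

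The total space is $\Oh(\sigma m\log\sigma)$ bits. Given a node, we locate its two intervals with \rank\ and \sel. We then compute its rank in the second preorder within its small piece, within its large piece, and within the tree.
\end{proof}

A set $\cF$ of factors containing $\epsilon$ is a tree in which the parent of $y$ is its longest proper prefix in $\cF$. We order siblings lexicographically and identify each node by its preorder number.

\begin{lemma}\label{lem:dict}
If $|\cF|=\Oh(n/\tau)$, with $\Oh(S)$ bits we can support the following operations.
\begin{enumerate}
\item[(a)] Depth, level ancestor and LCA in $\cF$, in constant time.
\item[(b)] Given a node $y$ and a symbol $a$, return $R[y]$ and $g_{ay}$ in constant time.
\item[(c)] Given $g\in[n]$, return the deepest node whose lexicographic range contains $g$, in $\Oh(\log\tau)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
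For (a) we store the balanced parentheses of $\cF$. Label the opening parenthesis of $y$ with $g_y$ and the closing one with $g_y+\ell_y$. The labels are nondecreasing, and we store them in Elias-Fano form. This gives $\ell_y$. For (c), find the last parenthesis with label at most $g$. The nodes whose range contains $g$ are exactly those still open after it. So the answer is the node of this parenthesis if it is an opening one, and the parent of that node otherwise.

For each $a$, the values $g_{ay}$ are nondecreasing in preorder, so $\sigma$ further Elias-Fano sequences store them all.

It remains to store the values $b_y$. Let $\cF'$ be the closure of $\cF$ under longest common prefixes. It has at most $2|\cF|$ nodes, each with at most $\sigma$ children. A bitvector marks the nodes of $\cF$ in the lexicographic preorder of $\cF'$. If we order the children of each $y\in\cF'$ according to $\pi_y$, we get a second preorder, in which the values $b_y$ are nondecreasing. We store them in Elias-Fano form and reach the required entry using Lemma~\ref{lem:pre}.
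\end{proof}

\subsection{Sampling special factors}

We apply Lemma~\ref{lem:dict} to two sets of factors, each of size $\Oh(n/\tau)$ by Lemma~\ref{lem:basic}(d).

The first is sampled by depth. In the tree of all right special factors, choose the residue class of depths modulo $\tau$ that contains the fewest nodes. Let $\cM$ consist of these nodes and $\epsilon$. Among any $\tau$ consecutive right special prefixes of a factor, at least one is in $\cM$.

The second is sampled by length. Choose a residue class modulo $\tau$ such that at most $2n/\tau$ left or right special factors have their length in that class. We call \emph{sampled} the lengths in this class and the length $0$. Let $\cL$ be the set of left special factors of sampled length. By Lemma~\ref{lem:basic}(c), the nodes of $\cL$ at depth $d$ have the $(d+1)$-st smallest sampled length. Thus depths and lengths in $\cL$ determine each other in constant time.

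We also store the vectors $V(u)$ of the right special factors of sampled length. To save space we omit one entry from each. A \emph{partial vector} for $u$ is a copy of $V(u)$ with at most one entry left blank. It can be completed in $\Oh(\sigma)$ time once $\ell_u$ is known.

\begin{lemma}\label{lem:base}
With $\Oh(S)$ bits we can support the following operation in $\Oh(\tau+\sigma)$ time. We are given a node $v\in\cL$, a string $z$ with $|z|<\tau$, and a symbol $c$. It is promised that $vzc$ is a factor and that no substring of $vz$ of length $|v|$ is left special, except the one starting at the first position. The output is a partial vector for the suffix $u$ of $vz$ of length $|v|$.
\end{lemma}

\begin{proof}
For $v\in\cL$, let $W_v$ be the set of strings $z$ satisfying the above conditions for some $c$. This set is closed under prefixes. The suffix $u$ determines the pair $(v,z)$. Indeed, as long as the current substring of length $|u|$ is not left special, the symbol preceding it is unique, and $v$ is the first left special substring met while moving left from $u$.

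Call $z\in W_v$ \emph{relevant} if the corresponding $u$ is right special. By the above observation, there are $\Oh(n/\tau)$ relevant pairs $(v,z)$ in all. If two different one-symbol extensions of $z$ are in $W_v$, then $z$ is relevant. Hence $\epsilon$ and the relevant strings of $W_v$ are the nodes of a compacted trie, in which the edges leaving a node begin with distinct symbols. For each node we store its length, in $\Oh(\log\tau)$ bits, and a $\sigma$-bit mask of these first symbols. We list the nodes of the whole forest in level order, with the roots in the preorder of $\cL$. A child is then found by a \rank\ query on the concatenated masks.

Given $z\in W_v$, we descend from the root for $v$. At a node $z'$ with $|z'|<|z|$ we follow the edge beginning with $z[|z'|+1]$, provided that it exists and leads to a node of length at most $|z|$. Every node reached is a prefix of $z$. Otherwise it would diverge from $z$ strictly inside an edge, and the point of divergence would be relevant. So in $\Oh(\tau)$ time we find the node of $z$, or we learn that $z$ is not relevant. If $z$ is not relevant, we return the vector with a blank at $c$ and zeros elsewhere.

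For each relevant node we store $V(u)$ with a largest entry left blank. We write the position of the blank and a code of $\Oh(\log(2+\ell))$ bits for each other entry $\ell$. Bitvectors mark the relevant nodes and the beginnings of the codes. To bound the space, observe that for $t\ge2$ the factors with at least $t$ occurrences form a finite trie. It has at most $n/t$ leaves, since their ranges are disjoint. A stored entry $\ell_{uc'}\ge t$ corresponds to an edge of this trie leaving $u$, and the blank entry of $V(u)$ corresponds to another one. Therefore fewer than $n/t$ stored entries are at least $t$. There are $\Oh(\sigma n/\tau)$ entries, so their total length is
\[
\Oh\Big(\sigma\frac n\tau\log\tau+\sum_{i\ge0}\frac{n}{2^i\tau}\Big)=\Oh(S).\qedhere
\]
\end{proof}

\subsection{Backward search}

Let $x$ be a pattern of length $p$. With the samples, a single vector $V(x[i,j])$ can be computed from $\Oh(\tau^2)$ substrings of $x$. The next lemma shows that, if the requests move monotonically, only $\Oh(\tau p)$ substrings are needed in total.

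\begin{lemma}\label{lem:refill}
Consider a sequence of requests $(i,j)$ with $1\le i\le j<p$, in which $i$ is nonincreasing and $j$ is decreasing. Assume that, when $(i,j)$ is issued, $x[i,p]$ is a factor and $g_{x[h,p]}$ is known for $i<h\le p$. Then the vectors $V(x[i,j])$ can be computed online in $\Oh(\sigma\tau p)$ total time.
\end{lemma}

\begin{proof}
When $g_{x[h,p]}$ becomes available, we find the longest prefix $v_h$ of $x[h,p]$ in $\cL$. To this end we apply Lemma~\ref{lem:dict}(c) to $g_{x[h,p]}$ and take the deepest ancestor of the result, possibly itself, of length at most $p-h+1$. All other prefixes of $x[h,p]$ in $\cL$ are level ancestors of $v_h$.

A \emph{cell} is a pair $(h,t)$ with $i<h\le t+1\le p$, and stands for the factor $x[h,t]$. Its \emph{level} $k$ is the largest sampled length not exceeding $t-h+1$. Its \emph{excess} is $t-h+1-k$, which is less than $\tau$. The cell is \emph{active} if $x[h,h+k-1]$ is left special, that is, if $k\le|v_h|$. Equivalently, $t\le e_h$, where $e_h=h+k^+-2$ and $k^+$ is the first sampled length larger than $|v_h|$. By Lemma~\ref{lem:basic}(c), the factor of an inactive cell is not left special.

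To \emph{evaluate} a cell means to compute a partial vector for $x[h,t]$ and, if the cell is active, all the nonempty ranges $R[x[h,t]c]$.

\smallskip\noindent\emph{Answering a request.}
Given $(i,j)$, let $h^*$ be the smallest $h>i$ with $e_h\ge j$. We have $h^*\le j+1$, since $\epsilon$ is left special. The cells $(h,j)$ with $i<h<h^*$ are inactive, so $V(x[i,j])=V(x[h^*-1,j])$ by Lemma~\ref{lem:basic}(b). We evaluate the active cell $(h^*,j)$ and obtain this vector by counting the occurrences of $x[h^*-1]$ in $L[R[x[h^*,j]c]]$ for each $c$.

The set $\{h>i: e_h\ge j\}$ only grows from one request to the next, so $h^*$ is nonincreasing. We maintain $h^*$ in $\Oh(p)$ total time by keeping each index $h$ not yet in this set in a bucket numbered $e_h$.

\smallskip\noindent\emph{Evaluating a cell.}
We evaluate $(h^*,j)$ recursively. Let $k$ be its level, and let $(h,t)$ be a cell reached by the recursion.
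\begin{itemize}
\item Suppose its excess is positive. We evaluate $(h+1,t)$. If that cell is inactive, we copy its partial vector, by Lemma~\ref{lem:basic}(b). If it is active, we compute $V(x[h,t])$ from its ranges, by Lemma~\ref{lem:basic}(a). If $(h,t)$ is itself active, we also evaluate the active cell $(h,t-1)$, which gives $R[x[h,t]]$.
\item Suppose its excess is zero. We scan for the largest $h_0\le h$ with $k\le|v_{h_0}|$. We get a partial vector from Lemma~\ref{lem:base}, with $v=x[h_0,h_0+k-1]$, $z=x[h_0+k,t]$ and $c=x[t+1]$. If $(h,t)$ is active, then $x[h,t]\in\cL$ and Lemma~\ref{lem:dict}(b) gives its range.
\end{itemize}
In both cases, for an active cell we then complete the vector, query $\pi_{x[h,t]}$, and apply~\eqref{eq:child}.

Each recursive call preserves the level and decreases the excess by one. Hence all cells reached satisfy
\begin{equation}\label{eq:near}
h\ge h^*,\qquad t\le j,\qquad (h-h^*)+(j-t)<\tau .
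\end{equation}
Since $(h^*,j)$ is active, in the second case $h_0\ge h^*$, and so $|z|=h-h_0<\tau$ as required. Apart from recursive calls, a cell costs $\Oh(\sigma)$ time if its excess is positive and $\Oh(\tau+\sigma)$ time otherwise.

\smallskip\noindent\emph{Total cost.}
We store the evaluated cells and reuse them across requests. The pairs $(h^*,j)$ are nonincreasing in both coordinates, so they lie on a monotone lattice path from $(p,p)$ to $(0,0)$. This path meets each line $h+t=d$, for $0\le d\le2p$, in exactly one point $(h_d,d-h_d)$. If a cell $(h,t)$ on this line is reached from $(h^*,j)$, then~\eqref{eq:near} gives $|d-(h^*+j)|<\tau$. It follows that $|h_d-h^*|<\tau$, and so $|h-h_d|<2\tau$.

Thus at most $4\tau$ cells are evaluated on each line. They can be stored without collisions in a table indexed by $h+t$ and $h\bmod4\tau$. The factors of the evaluated cells on one line have distinct lengths, within an interval of size $8\tau$, so only $\Oh(1)$ of them have excess zero. Each line therefore costs $\Oh(\sigma\tau)$ time, and the lemma follows.
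\end{proof}

\begin{theorem}\label{th:search}
Let $L=\BWTx(s)$ be any context adaptive BWT with constant time \rank\ support, and let $2\le\tau\le n$. There is a data structure of $\Oh(\sigma(n/\tau)\log(\sigma\tau))$ additional bits with which any pattern $x$ of length $p$ can be searched deterministically in $\Oh(\sigma\tau p)$ time and working space.
\end{theorem}

\begin{proof}
We store the structures of Lemma~\ref{lem:dict} for $\cM$ and $\cL$, and the structure of Lemma~\ref{lem:base}. The vector $V(\epsilon)$ is computed with $\sigma$ \rank\ queries.

If $x[i,p]$ is a factor, let $J_i$ be the set of the $\tau$ largest indices $j\in[i-1,p-1]$ such that $x[i,j]$ is right special, or all such indices if there are fewer. In the latter case $i-1\in J_i$. For $i=p,p-1,\ldots,1$ we compute:
\begin{enumerate}
\item[(i)] the value $g_{x[i,p]}$, the set $J_i$, and the vectors $V(x[i,j])$ for $j\in J_i$;
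\item[(ii)] an index $j_0\in J_i$ with $x[i,j_0]\in\cM$, together with the corresponding node;
\item[(iii)] the nonempty ranges $R[x[i,j]c]$ for $j\in J_i$, and the range $R[x[i,p]]$.
\end{enumerate}
For $i=p$ we have $J_p=\{p-1\}$. The vector $V(\epsilon)$ tells whether $x[p]$ is a factor and gives (i).

\smallskip\noindent\emph{From (i) to (ii) and (iii).}
If $j<j'$ are consecutive elements of $J_i\cup\{p\}$, then $x[i,j+1]$ and $x[i,j']$ prefix the same rows. In particular, \eqref{eq:child} gives the lexicographic range of $y=x[i,\max J_i]$ from $g_{x[i,p]}$ and $V(y)$. We apply Lemma~\ref{lem:dict}(c) for $\cM$ to the first and last rows of this range, and take the LCA $v$ of the two results. This is the deepest node of $\cM$ whose range contains that of $y$. Since $y$ is right special, its proper extensions have smaller ranges, so $v$ is the longest prefix of $y$ in $\cM$. By the choice of $\cM$, we have $v=x[i,j_0]$ for some $j_0\in J_i$.

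We retrieve $R[v]$. The values $\ell_{x[i,j]}$ for $j\in J_i$ are distinct, so $\ell_v$ identifies $j_0$. Starting from $b_v$, we apply~\eqref{eq:child} along $J_i$ in both directions and obtain all the ranges in (iii).

\smallskip\noindent\emph{From $i$ to $i-1$.}
Let $a=x[i-1]$. If $a$ does not occur in $L[R[x[i,p]]]$, we report that $x$ is not a factor. Otherwise $x[i-1,p]$ is a factor, and Lemma~\ref{lem:basic}(a) gives $V(x[i-1,j])$ for all $j\in J_i$. By repeated use of~\eqref{eq:child},
\[
g_{x[i-1,p]}=g_{a\,x[i,j_0]}+\sum_{j\in J_i,\ j\ge j_0}\ \ \sum_{c<x[j+1]}\ell_{x[i-1,j]c}.
\]
The indices $j\notin J_i$ with $j_0\le j<p$ contribute nothing, because $x[i,j]$ is then always followed by $x[j+1]$. The first term is provided by Lemma~\ref{lem:dict}(b).

By Lemma~\ref{lem:basic}(c), every $j\in[\min J_i,p-1]$ such that $x[i-1,j]$ is right special belongs to $J_i$. We recognize these indices from their vectors and put them in $J_{i-1}$. If they are fewer than $\tau$, we examine $j=\min J_i-1,\min J_i-2,\ldots$ until we have collected $\tau$ indices or have examined $j=i-2$. For $j=i-2$ the required vector is $V(\epsilon)$. For the other values of $j$ we issue the request $(i-1,j)$ to Lemma~\ref{lem:refill}. This completes (i) for $i-1$.

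The last index examined becomes $\min J_{i-1}$, and if none is examined then $J_{i-1}=J_i$. Hence the requested indices $j$ decrease over the whole search, and all requests together cost $\Oh(\sigma\tau p)$ time. The remaining work is $\Oh(\sigma\tau)$ for each $i$. For $i=1$, (iii) contains $R[x]$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $\sigma=\Oh(1)$. For every fixed $\varepsilon>0$ and all large $n$, every context adaptive BWT can be searched in $\Oh(p)$ time with $\varepsilon n$ additional bits. For every function $f(n)\to\infty$, it can be searched in $\Oh(f(n)\,p)$ time with $o(n)$ additional bits.
\end{corollary}

\section{A lower bound for pattern search}\label{sec:lb}

We now show that the two statements of Corollary~\ref{cor:upper} cannot be merged. A \emph{search scheme with $r$ additional bits} stores a string of $r$ bits, which may depend arbitrarily on $s$ and on all the orderings. Given a pattern, a deterministic algorithm must decide whether it is a factor. The algorithm has free access to $L$, $I$ and the $r$ bits, and unlimited computing power. We count only its queries to the orderings. This model includes the general algorithm of~\cite{GMRRS} and that of Theorem~\ref{th:search}.

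The hard strings are made of many copies of a gadget. A pattern passes through a gadget every $q+1$ symbols, and the correct way to pass through it depends on $\Omega(q^2)$ orderings.

\subsection{A gadget sensitive to many orderings}

A \emph{gadget} is a pair $\gamma=(d,\beta)$, where $d(j)\in[q+1-j]$ for $j\in[q]$, and $\beta$ is a $q\times q$ binary matrix. Row $j$ of $\beta$ defines a total order $\prec_j$ on $[q]$: an element $b$ precedes all larger elements if $\beta(j,b)=1$, and follows all of them otherwise. The gadget produces a permutation $\rho$ of $[q]$ in $q$ rounds. We start with $A_1=[q]$. In round $j$, we let $\rho(j)$ be the $d(j)$-th element of $A_j$ according to $\prec_j$, and we set $A_{j+1}=A_j\setminus\{\rho(j)\}$. For fixed $\beta$, the map $d\mapsto\rho$ is a bijection onto the permutations of $[q]$.

\begin{example}
Let $q=4$ and $d(1)=3$, and let the first row of $\beta$ be $(1,0,1,0)$. The order $\prec_1$ is $1,3,4,2$, so $\rho(1)=4$. If we flip $\beta(1,2)$, the order becomes $1,2,3,4$ and $\rho(1)=3$.
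\end{example}

\begin{lemma}\label{lem:flip}
If $b\notin A_j$, flipping $\beta(j,b)$ does not change $\rho(j)$. If $b\in A_j$ and $\rho(j)>b$, it does.
\end{lemma}

\begin{proof}
The flip does not affect $A_j$, and it changes only comparisons involving $b$. This proves the first claim. For the second, the elements of $A_j$ that are at least $b$ form an interval of $A_j$ under $\prec_j$. This interval contains $\rho(j)$ and has at least two elements. The flip moves $b$ from one end of the interval to the other, and so changes the element in each of its positions.
\end{proof}

\begin{lemma}\label{lem:sens}
Let $q\ge20$ and $\alpha=10^{-5}$. Choose a gadget $\gamma$ and $j,b,t\in[q]$ independently and uniformly at random. With probability at least $\alpha$, flipping $\beta(j,b)$ changes $\rho(t)$.
\end{lemma}

\begin{proof}
With probability at least $1/400$ we have $j<t\le q/4$ and $b\le q/4$. Fix such $j,b,t$. We use primes for the objects obtained after the flip, and we set $u=\rho'(j)$.

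Let $E_1$ be the event that $q/4<u\le q/2$ and $b\in A'_j$. The permutation $\rho'$ is uniform, so $\Pr[E_1]\ge\frac15\cdot\frac34$. On $E_1$, Lemma~\ref{lem:flip} gives $\rho(j)\ne u$. Since $A_j=A'_j$, it follows that $u\in A_{j+1}$, whereas $u\notin A'_{j+1}$.

Condition on the entries of $d$ and $\beta$ for the first $j$ rounds. These determine $u$ and whether $E_1$ holds; assume that it does. Then $\rho(j+1),\ldots,\rho(q)$ is a uniform ordering of $A_{j+1}$, which contains at least $q/2-j\ge q/4$ elements larger than $u$. Thus $\rho(t)>u$ with probability at least $1/4$. Given such a value $\rho(t)$, we have $u\in A_t$ with probability $(q-t)/(q-j-1)\ge3/4$. Therefore the event $E$ that $E_1$ holds, $u\in A_t$ and $\rho(t)>u$ has probability at least $9/320>1/40$.

Let $\iota$ be the map on gadgets that flips $\beta(t,u)$. Since $u$ does not depend on row $t$ of $\beta$, this map is an involution. For $\gamma\in E$, Lemma~\ref{lem:flip} shows that $\iota$ changes $\rho(t)$. It does not change $\rho'(t)$, because $u\notin A'_t$. So $\rho(t)\ne\rho'(t)$ holds for at least one of $\gamma$ and $\iota(\gamma)$, and hence $\Pr[\rho(t)\ne\rho'(t)]\ge\Pr[E]/2>1/80$. Finally, $\frac1{400}\cdot\frac1{80}>\alpha$.
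\end{proof}

\subsection{From gadgets to strings}

Let $k\ge3$, and set
\[
N=q^{k-1},\qquad m=q^k,\qquad n=m(q+1)+1 .
\]
A \emph{configuration} assigns a gadget $(d_z,\beta_z)$, with permutation $\rho_z$, to each of the $N$ strings $z\in[q]^{k-1}$. Let $\Gamma$ be the set of configurations. A configuration defines a permutation of $[q]^k$ that maps $az$ to $z\,\rho_z(q+1-a)$. We call it \emph{valid} if this permutation is a single cycle. In that case the cycle spells a de Bruijn sequence, that is, a circular string of length $m$ containing each string in $[q]^k$ once. We denote by $D$ its rotation that starts with $1^k$.

There are $(q!)^N/m$ circular de Bruijn sequences~\cite{AB}, and each arises from exactly one family $(\rho_z)$. Hence a fraction $1/m$ of the configurations is valid, and a uniformly random valid configuration yields a uniformly random de Bruijn sequence.

We encode each symbol $a\in[q]$ by the block $\varphi(a)=\#\,0^{a-1}\,1\,0^{q-a}$ of length $q+1$. To a valid configuration we associate the string $s=\varphi(D)\,\$$ of length $n$, and the following $\pm$ ordering. Let $\pi=(\$,\#,0,1)$, and for $z\in[q]^{k-1}$ and $j,b\in[q]$ define the context
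\[
y(z,j,b)=0^{j-1}\,\varphi(z)\,\#\,0^{b-1}.
\]
These contexts are all distinct. We assign to $y(z,j,b)$ the reversal of $\pi$ if $\beta_z(j,b)=1$. In all other cases, and for all other contexts, we use $\pi$. The point of the construction is that $L$ reveals almost nothing about the matrices $\beta_z$.

\begin{lemma}\label{lem:L}
For a valid configuration, $L=\BWTx(s)$ and $I$ are determined by the sequences $d_z$ and $\Oh(kq\log n)$ further bits.
\end{lemma}

\begin{proof}
Any $(k+1)(q+1)$ consecutive symbols of the circular string $\varphi(D)$ contain $k$ complete blocks. So any two rotations of $\varphi(D)$ differ within that many symbols.

We first show that the sequences $d_z$ determine $\BWTx(\varphi(D))$. Each rotation of $\varphi(D)$ starts with exactly one of the following strings:
\[
0^i\,1\,0^{q-a}\,\#\quad(0\le i<a\le q),\qquad\qquad 0^{j-1}\varphi(z)\quad(j\in[q],\ z\in[q]^{k-1}).
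\]
This divides the rows into ranges. These strings contain fewer than $k$ symbols $\#$, while each $y(z,j,b)$ contains $k$. Therefore the order of the ranges does not depend on the configuration.

A range of the first kind has $N$ rows, one for each occurrence of $a$ in $D$. They all end with $\#$ if $i=a-1$, and with $0$ otherwise.

Now consider the range of $0^{j-1}\varphi(z)$. The block $\varphi(q+1-t)$ ends with exactly $t-1$ zeros. So this range has one row for each $t\in\{j,\ldots,q\}$, coming from the occurrence of $(q+1-t)\,z$ in the circular string $D$. This row continues with $\varphi(\rho_z(t))$. It ends with $1$ if $t=j$, and with $0$ otherwise. Two rows of the range that continue with $\varphi(b)$ and $\varphi(b')$, where $b<b'$, have longest common prefix $y(z,j,b)$, followed by $1$ and $0$ respectively. The former comes first exactly when $\beta_z(j,b)=1$. Thus the rows are arranged as the set $A_j$ of gadget $z$ under $\prec_j$. The last column of this range consists of $q+1-j$ symbols, all $0$ except for a $1$ in position $d_z(j)$.

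Finally, append $\$$. The rotations that start before the last $(k+1)(q+1)$ symbols of $\varphi(D)$ keep their relative order. They also keep their last symbol, except for the one starting at the first position. So $L$ is obtained from $\BWTx(\varphi(D))$ by $\Oh(kq)$ insertions and deletions. Each of them, and the index $I$, can be described with $\Oh(\log n)$ bits.
\end{proof}

\subsection{The encoding argument}

\begin{theorem}\label{th:lb}
There are absolute constants $\kappa>0$ and $q_0$ with the following property. Let $q\ge q_0$, $k\ge3$, $n=q^k(q+1)+1$, and $2k(q+1)\le p\le\sqrt n$. Every search scheme for strings of length $n$ with at most $\kappa n/q^2$ additional bits makes, in the worst case, more than $\kappa pq$ queries on patterns of length $p$. This holds even for $\pm$ orderings and strings over four symbols, one of which is a unique end-of-string symbol.
\end{theorem}

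\begin{proof}
Let $H$ be the binary entropy function. Fix $0<\delta\le1/2$ with $H(\delta)+\delta\le\alpha/64$, and let $\kappa=\alpha\delta/512$. Suppose that a scheme uses $r\le\kappa n/q^2\le2\kappa N$ bits and at most $\kappa pq$ queries per pattern. We will hide one bit of each gadget, and use the scheme to describe the hidden bits too concisely. In the proof, $o(\cdot)$ refers to $q\to\infty$ and is uniform in $k$ and $p$.

\smallskip\noindent\emph{Windows.}
Let $P=\lfloor p/(q+1)\rfloor-k$. Our assumptions, together with $n\le N(q+1)^2$, give
\[
k\le P\le\sqrt N,\qquad p\le8qP .
\]
For $i\ge0$, \emph{window} $i$ is the substring of $\varphi(D)$ of length $p$ starting at block $iP+1$, provided that it fits in $\varphi(D)$. It contains $\varphi(D[h,h+k])$ for $h=iP+1,\ldots,iP+P$, and we say that it \emph{covers} these positions $h$. There are at most $m/P$ windows, and they cover all but at most $3P=o(m)$ positions of $D$.

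Reading $D$ circularly, for each position $h$ we have $D[h,h+k]=(q+1-t)\,z\,\rho_z(t)$ for some pair $(z,t)$. This is a bijection between positions and pairs. We say that $h$ \emph{belongs} to $z$.

Now make the following independent random choices. Pick a uniform valid configuration. For each $z$, pick a uniform $\eta_z\in[q]^2$, and call $\beta_z(\eta_z)$ the \emph{hidden bit} of $z$. \emph{Select} each window index with probability $1/q$. The position corresponding to $(z,t)$ is \emph{sensitive} if flipping the hidden bit of $z$ changes $\rho_z(t)$.

\smallskip\noindent\emph{Many positions are sensitive.}
Suppose for a moment that the configuration is uniform in $\Gamma$. For each $z$, consider the fraction of values $t$ for which the flip changes $\rho_z(t)$. These $N$ fractions are independent, and each has mean at least $\alpha$ by Lemma~\ref{lem:sens}. By Hoeffding's inequality, their average is below $\alpha/2$ with probability at most $e^{-\alpha^2N/2}$. Conditioning on validity increases this probability by a factor at most $m\le N^{3/2}$. So with probability $1-o(1)$ there are at least $\alpha m/2$ sensitive positions.

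\smallskip\noindent\emph{Few positions repeat a recent gadget.}
Call $h\le m-k$ a \emph{repeat} if some $h'\ge1$ with $h-P\le h'<h$ belongs to the same $z$, that is, if $D[h+1,h+k-1]=D[h'+1,h'+k-1]$. A string in $[q]^m$ with at least $\alpha m/8$ repeats has $\nu=\lceil\alpha m/(8k)\rceil$ repeats at mutual distance at least $k$. The string is determined by these positions, their distances $h-h'$, and the $m-\nu(k-1)$ symbols outside the repeated substrings. Hence the number of such strings is at most
\[
2^mP^\nu q^{m-\nu(k-1)}\le(2q)^mN^{-\nu/2}\le\big(2q^{1-\alpha/24}\big)^m .
\]
The string $D$ is uniform among at least $(q/e)^m/m$ strings. So it has at least $\alpha m/8$ repeats with probability at most $m(2e\,q^{-\alpha/24})^m=o(1)$.

\smallskip\noindent\emph{Many gadgets are exposed.}
Call $z$ \emph{exposed} if a selected window covers a sensitive position belonging to $z$. Let $X$ be the number of exposed gadgets. For large $q$, with probability at least $1/2$ there are at least $\alpha m/4$ positions that are covered, sensitive, and not repeats. Fix a configuration and a choice of the $\eta_z$ for which this happens, and let $c_z\le q$ be the number of these positions belonging to $z$. They are covered by $c_z$ distinct windows, since none of them is a repeat. So $z$ is exposed with probability at least $1-(1-1/q)^{c_z}\ge c_z/(2q)$. It follows that
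\[
\mathbb E[X]\ge\frac12\cdot\frac{\alpha m}{8q}=\frac{\alpha N}{16}.
\]
Since $X\le N$, we get $\Pr[X\ge\alpha N/32]\ge\alpha/32$.

\smallskip\noindent\emph{Few gadgets are touched.}
Call $z$ \emph{touched} if the search for some selected window queries the context $y(z,\eta_z)$. Let $Y$ be the number of touched gadgets. The expected number of selected windows is at most $m/(Pq)=N/P$, and their searches do not depend on the $\eta_z$. Therefore
\[
\mathbb E[Y]\le\frac NP\cdot\frac{\kappa pq}{q^2}\le8\kappa N,
\]
and Markov's inequality gives $\Pr[Y>\delta N]\le\alpha/64$.

We conclude that $X\ge\alpha N/32$ and $Y\le\delta N$ hold together with probability at least $\alpha/64$. By averaging, we can fix the $\eta_z$ and the selected window indices so that both inequalities hold for a set $G$ of valid configurations with $|G|\ge\alpha|\Gamma|/(64m)$.

\smallskip\noindent\emph{Encoding.}
We describe a configuration in $G$ by giving:
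\begin{enumerate}
\item the configuration without its hidden bits, which has $|\Gamma|/2^N$ possible values;
\item the $r$ bits of the scheme, and the $\Oh(kq\log n)=o(N)$ bits of Lemma~\ref{lem:L};
\item the set of touched gadgets and their hidden bits, which have at most $2^{(H(\delta)+\delta)N}$ possible values;
\item the hidden bits left undetermined by the procedure below, in order, padded to length $\lfloor N-\alpha N/32\rfloor$.
\end{enumerate}
From items 1 and 2 the decoder obtains $L$, $I$ and the $r$ bits. It simulates the search for \emph{every} string of length $p$ over $\{\#,0,1\}$, abandoning a simulation if it needs a hidden bit not given in item~3. Each completed simulation gives the correct answer. Whenever an accepted string contains $\varphi((q+1-t)\,z\,b)$, the decoder learns the true equality $\rho_z(t)=b$. Then, for each $z$, it computes $\rho_z$ under both values of the hidden bit. If one value contradicts a learned equality, the bit is determined.

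By item~3, the simulations for all selected windows are completed, and they accept. So the hidden bit of every exposed gadget is determined. At most $N-\alpha N/32$ hidden bits remain, and the decoder knows which they are and reads them from item~4. The description is therefore injective on $G$, and
\[
\frac{\alpha|\Gamma|}{64m}\le\frac{|\Gamma|}{2^N}\cdot2^{r+o(N)}\cdot2^{\alpha N/64}\cdot2^{N-\alpha N/32}.
\]
Since $\log m=o(N)$, this gives $r\ge\alpha N/64-o(N)$. For $q$ large enough, this contradicts $r\le2\kappa N\le\alpha N/512$.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $\sigma\ge4$ be a constant and let $f\ge1$ be nondecreasing. There is a search scheme for all context adaptive BWTs with $o(n)$ additional bits and $\Oh(f(n)\,p)$ time if and only if $f$ is unbounded. Moreover, with $o(n)$ additional bits even $\Oh(p+\sqrt n)$ time is impossible.
\end{corollary}

\begin{proof}
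If $f$ is unbounded, we use Corollary~\ref{cor:upper}. Conversely, suppose that a scheme with $o(n)$ bits makes at most $C(p+\sqrt n)$ queries. Fix $q\ge\max(q_0,3C/\kappa)$, let $k$ grow, and take $p=\lfloor\sqrt n\rfloor$. For large $k$ the scheme uses at most $\kappa n/q^2$ bits and at most $3Cp\le\kappa pq$ queries, contradicting Theorem~\ref{th:lb}.
\end{proof}

\begin{corollary}\label{cor:quadratic}
For every fixed $\varepsilon>0$, a search scheme for $\pm$ orderings over four symbols with $\Oh(n^{1-\varepsilon})$ additional bits makes $\Omega(p^2)$ queries in the worst case, for infinitely many pattern lengths $p$.
\end{corollary}

\begin{proof}
Fix $k\ge3$ with $2/(k+1)<\varepsilon$, let $q$ grow, and take $p=2k(q+1)$. Since $n=\Theta(q^{k+1})$, we have $n^{1-\varepsilon}=o(n/q^2)$, and $p\le\sqrt n$ for large $q$. Theorem~\ref{th:lb} gives more than $\kappa pq\ge\kappa p^2/(4k)$ queries.
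\end{proof}

\section{Conclusions and future directions of research}

We have shown that inversion and search behave differently for context adaptive BWTs. Linear time inversion needs no hypothesis on the orderings. For search over a constant alphabet, quadratic time is necessary with $\Oh(n^{1-\varepsilon})$ additional bits, an unbounded but arbitrarily small slowdown is necessary and sufficient with $o(n)$ bits, and linear time is possible with $\varepsilon n$ bits.

We have not determined the exact trade-off. With $n/\lambda$ additional bits, our bounds on the worst case time per pattern symbol are $\Omega(\sqrt\lambda)$, in the range of Theorem~\ref{th:lb}, and $\Oh(\lambda\log\lambda)$. We also do not know whether the dependence on $\sigma$ in Theorem~\ref{th:search} is necessary, and we have not tried to optimize the construction time of that data structure.

Finally, our lower bound concerns deterministic algorithms that access arbitrary orderings through queries. It does not cover algorithms that may err, nor a fixed transformation with a short description. In particular, it remains open whether all the transformations in which $\pi_y$ depends only on $|y|\bmod k$ can be searched in linear time with $o(n)$ additional bits.

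\end{document}
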